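# Constraints on flavour-dependent long-range forces from the seesaw mechanism and the cosmic radiation density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino oscillations limit the strength of a gauged $L_e-L_\mu$ or $L_e-L_\tau$ force with a range of the earth-sun distance to $\alpha\lesssim7\times10^{-54}$. A coupling near this limit requires the symmetry to be broken at a scale below a GeV. We show that in the seesaw model with three right-handed neutrinos, two of them are then light. Their decays and inverse decays thermalize the longitudinal gauge boson late enough to exceed the measured radiation density. For a range $\lambda$, perturbative couplings, a standard hot early universe and no accidental cancellations in the neutrino sector, we obtain $\alpha_{e\mu},\alpha_{e\tau}<5.4\times10^{-55}\,({\rm AU}/\lambda)^2$. The coefficient falls to $4.3\times10^{-56}$ for Yukawa couplings below unity. Within this model, these bounds are one to two orders of magnitude below the best existing limits for $\lambda\ge1$ AU.

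---

Any one of the differences $L_e-L_\mu$, $L_e-L_\tau$ and $L_\mu-L_\tau$ can be gauged without anomalies [1]. In the first two cases electrons carry the charge, so a very light gauge boson produces a macroscopic force of strength $\alpha=g^2/4\pi$. Neutrino mixing shows that the symmetry is broken. The physics that breaks it must supply both the tiny gauge boson mass and the large mixing angles, and we use this connection to bound $\alpha$.

Joshipura and Mohanty [2] showed that the potential of the solar electrons would suppress atmospheric oscillations. They obtained $\alpha_{e\mu}<5.5\times10^{-52}$ and $\alpha_{e\tau}<6.4\times10^{-52}$. Solar and reactor data [3] and a global fit [4] improved on this. The present limits, from IceCube DeepCore data [5], are $V_{e\mu}<8.9\times10^{-15}$ eV and $V_{e\tau}<9.2\times10^{-15}$ eV at 90% CL. For the solar potential they give $\alpha_{e\mu}<6.8\times10^{-54}$ and $\alpha_{e\tau}<7.1\times10^{-54}$. Shorter ranges are treated in [6]. Stronger limits were inferred from astrophysical neutrinos [7], but they do not survive a full treatment of the propagation [8].

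A second kind of bound is due to Dror [9]. Write the gauge boson mass as $1/\lambda=gf$, so that

$$
\alpha=\frac{1}{4\pi f^2\lambda^2}=4.3\times10^{-56}\left(\frac{1.8\ {\rm GeV}}{f}\right)^2\left(\frac{\rm AU}{\lambda}\right)^2 .\tag{1}
$$

The longitudinal mode acts as a Goldstone boson $\phi$ with decay constant $f$. It lets the heaviest neutrino decay, with a width of about $0.29\,m_3^3/16\pi f^2$ for a normal hierarchy. The cosmological lifetime limit used in [9] rested on a damping rate that has since been corrected [10]. The recent limit $\tau>3.8\times10^6$ s [11] translates into $f\gtrsim65$ MeV, and the strongest two-channel limit of [10] into $f\gtrsim180$ MeV. Collider data give $f\gtrsim1$ GeV, but only in the Stueckelberg limit, where no radial mode lies below the TeV scale [12].

Our starting point is that the symmetry-breaking masses of the right-handed neutrinos cannot greatly exceed $f$. The observed mixing then limits their symmetry-preserving masses too. We turn this into an inequality that holds for arbitrary Dirac masses, and show that the resulting light states produce too much radiation.

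Several ingredients are known. Ref. [9] noted that models with small $f$ are harder to build, but drew no bound from this. The link between the heavy mass matrix and the inverse of the light one is used in texture studies [13]. Thermalization of a Goldstone boson by sterile neutrino decays is familiar from majoron models [14], and the rise in radiation density after late equilibration was studied in [15].

We make three assumptions.

1. Neutrino masses arise from a renormalizable seesaw with three right-handed neutrinos. The symmetry is broken by any number of electroweak-singlet scalars. All new particles other than the gauge boson are heavier than a keV.
2. The new fermions and scalars, including $\phi$, were once in equilibrium with the standard plasma, as expected for reheating above the weak scale [14, 16]. The later history is standard, with no supercooling and no additional entropy release.
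3. None of the three decay widths in eq. (9) is accidentally small, in the sense of eq. (12).

Our result is

$$
\alpha_{e\mu},\ \alpha_{e\tau}<4.3\times10^{-56}\,\max\!\left(1,\frac{y^2}{r^2}\right)\left(\frac{\rm AU}{\lambda}\right)^2 ,\qquad y^2\le4\pi\min(1,r^2).\tag{2}
$$

Here $y$ is the Yukawa coupling of $\phi$ to the right-handed neutrinos. The number $r$, given in eq. (7), depends only on the light neutrino masses and mixing. It exceeds one for all CP phases if the lightest mass is below 0.5 meV.

***$L_e-L_\tau$ gauge symmetry:*** Let $Q={\rm diag}(1,0,-1)$ in the basis $(e,\mu,\tau)$. Each flavour needs a Dirac mass, since it would otherwise be an unmixed massless state. The three charges are distinct, so each flavour couples to its own singlet. In terms of left-handed fields $N_\alpha$ of charge $-Q_\alpha$,

$$
-\mathcal L=\sum_\alpha d_\alpha N_\alpha\nu_\alpha+\frac12\sum_{\alpha\beta}M_{\alpha\beta}\,e^{i(Q_\alpha+Q_\beta)\phi/f}N_\alpha N_\beta+{\rm h.c.},\tag{3}
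$$

with $D={\rm diag}(d_e,d_\mu,d_\tau)$ positive. Gauge invariance fixes the dependence on $\phi$. Its Yukawa matrix is $Y=(QM+MQ)/f$, and we define $y^2={\rm Tr}\,Y^\dagger Y$.

For scalars with charges $q_a$, expectation values $v_a/\sqrt2$ and Yukawa matrices $h_a$, one has $f^2=\sum_aq_a^2v_a^2$. The Cauchy-Schwarz inequality then gives $y^2\le\frac12\sum_a{\rm Tr}\,h_a^\dagger h_a$. We take $y^2\le4\pi$ as the limit of perturbation theory.

The light mass matrix is $m=-DM^{-1}D=U^*{\rm diag}(m_i)U^\dagger$. Writing $W=m^{-1}$,

$$
M=-DWD,\qquad W_{\alpha\beta}=\sum_i\frac{U_{\alpha i}U_{\beta i}}{m_i}.\tag{4}
$$

Let $M_1\le M_2\le M_3$ be the heavy masses, and put $\mu_\alpha=\sum_i|U_{\alpha i}|^2m_i$. The matrix $D^{-1}mD^{-1}$ is a sum of three rank-one matrices with norms $m_i\sum_\alpha|U_{\alpha i}|^2/d_\alpha^2$. Hence $1/M_1=\|M^{-1}\|\le\sum_\alpha\mu_\alpha/d_\alpha^2$. Multiplying by $M_1M_2M_3=(d_ed_\mu d_\tau)^2/m_1m_2m_3$ gives

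$$
M_2M_3\le\frac{\mu_e\,d_\mu^2d_\tau^2+\mu_\mu\,d_e^2d_\tau^2+\mu_\tau\,d_e^2d_\mu^2}{m_1m_2m_3}.\tag{5}
$$

The same three products of Dirac masses bound the Yukawa coupling from below:

$$
\begin{aligned}
y^2f^2&=2|W_{\mu\tau}|^2d_\mu^2d_\tau^2+4|W_{ee}|^2d_e^4+4|W_{\tau\tau}|^2d_\tau^4+2|W_{e\mu}|^2d_e^2d_\mu^2\\
&\ge2|W_{\mu\tau}|^2d_\mu^2d_\tau^2+8|W_{ee}W_{\tau\tau}|\,d_e^2d_\tau^2+2|W_{e\mu}|^2d_e^2d_\mu^2 .
\end{aligned}\tag{6}
$$

Comparing (5) and (6) term by term eliminates the Dirac masses:

$$
M_2\le\sqrt{M_2M_3}\le\frac{yf}{r},\qquad
r^2=m_1m_2m_3\,\min\left\{\frac{2|W_{\mu\tau}|^2}{\mu_e},\ \frac{8|W_{ee}W_{\tau\tau}|}{\mu_\mu},\ \frac{2|W_{e\mu}|^2}{\mu_\tau}\right\}.\tag{7}
$$

No restriction was placed on the gauge-invariant masses $M_{e\tau}$ and $M_{\mu\mu}$.

To evaluate $r$ we use the following intervals, which cover the $3\sigma$ ranges of [17]:

- $|U_{e1}|^2\in[0.64,0.71]$, $|U_{e2}|^2\in[0.26,0.34]$ and $|U_{e3}|^2\in[0.020,0.024]$;
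- $|U_{\alpha1}|^2\ge0.06$, $|U_{\alpha2}|^2\le0.48$ and $|U_{\alpha3}|^2\in[0.39,0.59]$ for $\alpha=\mu,\tau$.

Suppose the lightest mass $m_0$ is at most 0.5 meV. We take $m_2\in[8.5,8.9]$ meV and $m_3\in[49.5,51]$ meV for normal ordering, and $m_{1,2}\in[48.5,50.7]$ meV for inverted ordering. In (4), subtract the moduli of the two smaller terms from that of the $1/m_0$ term. With the unitarity of $U$ this gives, in meV units:

| Ordering | $m_0\lvert W_{ee}\rvert$ | $m_0\lvert W_{e\mu}\rvert$ | $m_0\lvert W_{\mu\tau}\rvert$ | $m_0\lvert W_{\tau\tau}\rvert$ | $\mu_e$ | $\mu_{\mu},\mu_\tau$ | $m_1m_2m_3/m_0$ |
|---|---|---|---|---|---|---|---|
| Normal | $\ge0.61$ | $\ge0.17$ | $\ge0.09$ | $\ge0.025$ | $\le4.7$ | $\le34$ | $\ge420$ |
| Inverted | $\ge0.009$ | $\ge0.08$ | $\ge0.38$ | $\ge0.38$ | $\le50$ | $\le32$ | $\ge2350$ |

The three terms of $m_0r^2$ exceed $(1.4,\,1.5,\,0.71)$ meV for normal ordering and $(13,\,2.0,\,0.93)$ meV for inverted ordering. For all phases, therefore,

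$$
r^2\ge\frac{0.7\ {\rm meV}}{m_0}\ge1.4\qquad(m_0\le0.5\ {\rm meV}).\tag{8}
$$

For larger $m_0$ the value of $r$ depends on the phases, and is of order one unless an entry of $W$ nearly cancels. For example, tribimaximal mixing with complex masses $(5,\,10i,\,50)$ meV gives $r=0.98$.

The two lighter singlets take part in the reactions

$$
(a)\ N_1\leftrightarrow\nu\phi,\qquad(b)\ N_2\leftrightarrow\nu\phi,\qquad(c)\ N_2\leftrightarrow N_1\phi,\qquad
\Gamma_j\equiv\frac{\kappa_jM_I^2}{16\pi f^2},\tag{9}
$$

where $M_I$ is the mass of the parent. Let $u_I$ be the unit vector with $Mu_I=M_Iu_I^*$. The light neutrinos enter $N$ through the admixture $-M^{-1}D\nu$. Eq. (4) gives $fYM^{-1}D=DWm'$, where $m'=Qm+mQ$.

The couplings of $N_I$ to $\nu\phi$ thus form the vector $m'\theta_I/f$, with $\theta_I=WDu_I$. The width into neutrinos and antineutrinos is $M_I|m'\theta_I|^2/16\pi f^2$. Since $|\theta_I^Tm\theta_I|=M_I$,

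$$
\kappa_a=\frac{|m'\theta_1|^2}{|\theta_1^Tm\theta_1|},\qquad \kappa_b=\frac{|m'\theta_2|^2}{|\theta_2^Tm\theta_2|}.\tag{10}
$$

These are light neutrino mass scales, unchanged by an overall rescaling of the heavy masses. For equal $d_\alpha$ and a normal hierarchy they are 10 meV or more. They become small only if $m'$ is nearly singular and $\theta_I$ also lies along its null direction.

For reaction (c), put $\xi=M_1/M_2$ and $Q_{12}=u_1^\dagger Qu_2$. The coupling is $Y_{12}=(M_1Q_{12}+M_2Q_{12}^*)/f$. At fixed $|Y_{12}|$ the width is smallest for a pseudoscalar coupling, where it equals $M_2|Y_{12}|^2(1-\xi^2)(1-\xi)^2/16\pi$. Hence

$$
\kappa_c\ge M_2|Q_{12}|^2(1-\xi)^5 ,\tag{11}
$$

which is set by the heavy masses and is normally far larger than $\kappa_{a,b}$. Assumption 3 is the requirement

$$
\kappa_a,\ \kappa_b,\ \kappa_c\ge1\ {\rm meV}\times\left(\frac{f}{1.8\ {\rm GeV}}\right)^2 .\tag{12}
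$$

We use it only for $f\le1.8$ GeV, where it lies at least an order of magnitude below the typical values above.

We now show that $M_2\le1.8$ GeV is excluded. In terms of fugacities $z$, the integrated Boltzmann equations are

$$
\begin{aligned}
\dot n_1+3Hn_1&=-\gamma_a(z_1-z_\nu z_\phi)+\gamma_c(z_2-z_1z_\phi),\\
\dot n_2+3Hn_2&=-\gamma_b(z_2-z_\nu z_\phi)-\gamma_c(z_2-z_1z_\phi),\\
\dot n_\phi+3Hn_\phi&=\gamma_a(z_1-z_\nu z_\phi)+\gamma_b(z_2-z_\nu z_\phi)+\gamma_c(z_2-z_1z_\phi).
\end{aligned}\tag{13}
$$

Here $\gamma_j=M_I^2\Gamma_jTK_1(x)/\pi^2$ and $x=M_I/T$. Reactions involving the other scalars or $N_3$ only hasten equilibration, and we omit them. With $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$, the number of reactions per Hubble time and per particle of a relativistic two-component species is

$$
R_j=\frac{\gamma_j}{H\,(2T^3/\pi^2)}=4.2\times10^3\,x^4K_1(x)\,\frac{\kappa_j}{\rm meV}\left(\frac{1.8\ {\rm GeV}}{f}\right)^2\left(\frac{29}{g_*}\right)^{1/2}.\tag{14}
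$$

For $T\le141$ MeV the standard plasma has $g_*\lesssim24$ and $g_{*s}\le23$ [18]. The fields $\phi$, $N_1$ and $N_2$ add at most 4.5. The function $x^4K_1(x)$ has a single maximum, and equals $0.10$ at $x=0.5$ and $0.028$ at $x=12.75$. Therefore

$$
R_j\gtrsim110\qquad{\rm for}\quad 0.5\le x\le12.75,\quad T\le141\ {\rm MeV}.\tag{15}
$$

By assumption 2, dilution can have lowered the abundances of the new particles only to about $10.75/106.75\simeq0.1$ of equilibrium. Eliminating the short-lived $N_2$ from (13), we find that (b) and (c) convert neutrinos into $N_1$ at the rate $z_\phi(z_\nu-z_1)\gamma_b\gamma_c/(\gamma_b+\gamma_c)$. This is faster than the expansion even for $z_\phi=0.1$. Thus $z_1=z_\nu$ whenever $M_2/T$ is in the interval (15). There are two cases.

*(i) $2.5\ {\rm MeV}\le M_2\le1.8$ GeV.* Take $T_*=\max(5\ {\rm MeV},\,M_2/12.75)$, which is at most 141 MeV. Weak interactions keep $z_\nu=1$, so $z_1=1$. If $M_1\ge T_*/2$, reaction (a) is also fast and forces $z_\phi=1$. If $M_1<T_*/2$, then $N_1$ is relativistic and its density exceeds that of a thermal $\phi$. In either event, the ratio of $n_\phi+n_1+n_2$ to the entropy density is at least that of a thermal $\phi$ at $T_*$.

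Reactions (a) and (b) conserve this number. Number-changing reactions drive the ratio towards equilibrium values that obey the same lower bound, because $g_{*s}$ only falls. Each $N$ finally leaves at least one $\phi$, and (a) keeps these quanta at the neutrino temperature while it does so. A Bose gas with negative chemical potential has more energy than one of equal density with zero chemical potential. It follows that

$$
\Delta N_{\rm eff}\ge\frac47\left(\frac{10.75}{23}\right)^{4/3}\simeq0.21 .\tag{16}
$$

If some $N$ survive neutrino decoupling, their energy passes to $\nu$ and $\phi$ and is still counted in $N_{\rm eff}$.

*(ii) $M_2<2.5$ MeV.* Take $T_*=2M_2$ and treat the neutrinos as decoupled. This is conservative, since residual weak interactions push the system towards full equilibrium, where $\Delta N_{\rm eff}\ge4/7$. Measure comoving entropy $S$ and energy $E$ in units of one real scalar at the standard neutrino temperature. Standard neutrinos then have $S=E=21/4$, with entropy 4.20 per particle.

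Equilibrium under (b) and (c) maximizes the entropy at fixed energy, fermion number and $n_\phi+n_2$. Any trial state with the same values therefore gives a lower bound. We leave $\phi$ and $N_2$ as they are and spread the neutrinos evenly over the eight states of $\nu$ and $N_1$. The function $-(1-p)\ln(1-p)$ of the occupation number $p$ is concave, so this gains at least $\ln(4/3)$ in entropy per particle. Including the relic entropy of $\phi$ and $N_2$,

$$
S\ge\frac{21}{4}\left(1+\frac{\ln(4/3)}{4.20}\right)+0.1\times\frac{11}{4}=5.88 .\tag{17}
$$

The entropy cannot decrease afterwards. Well before recombination only $\nu$ and $\phi$ remain, with $25/4$ effective degrees of freedom. Their energy at given entropy is smallest in thermal equilibrium, so $E\ge S^{4/3}(25/4)^{-1/3}=5.76$. The mass $M_1\le T_*/2$ changes the energy of the trial state by less than 0.5%. Allowing for this,

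$$
\Delta N_{\rm eff}\ge3.044\left(0.995\times\frac{5.76}{5.25}-1\right)\simeq0.28 .\tag{18}
$$

Primordial abundances, the microwave background and baryon acoustic oscillations together give $N_{\rm eff}=2.990\pm0.070$ [19]. Case (i) predicts at least 3.25, which is $3.7\sigma$ higher. In case (ii) part of the excess can arise after nucleosynthesis, so we use the microwave background alone, which gives $N_{\rm eff}=2.81\pm0.12$ [20]. The prediction of at least 3.32 is about $4\sigma$ higher.

Thus either $f>1.8$ GeV or $M_2>1.8$ GeV. Combining this with (7),

$$
f>1.8\ {\rm GeV}\times\min(1,\,r/y),\tag{19}
$$

and eq. (1) turns this into (2). For $r\ge1$ we find $\alpha_{e\tau}<5.4\times10^{-55}({\rm AU}/\lambda)^2$ at the edge of perturbativity, and $\alpha_{e\tau}<4.3\times10^{-56}({\rm AU}/\lambda)^2$ for $y\le1$. By (8), the stronger bound holds for every perturbative coupling if $m_0\le0.05$ meV.

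***$L_e-L_\mu$ gauge symmetry:*** Now $Q={\rm diag}(1,-1,0)$, and the argument goes through with $\mu$ and $\tau$ interchanged. Eq. (7) holds with

$$
r^2=m_1m_2m_3\,\min\left\{\frac{2|W_{\mu\tau}|^2}{\mu_e},\ \frac{8|W_{ee}W_{\mu\mu}|}{\mu_\tau},\ \frac{2|W_{e\tau}|^2}{\mu_\mu}\right\}.\tag{20}
$$

The intervals used for $U$ are symmetric under this interchange, so (8) is unchanged. The thermal argument does not refer to flavour. The same bounds therefore apply to $\alpha_{e\mu}$.

At $\lambda=1$ AU our two bounds lie below the DeepCore limits [5] by factors of about 13 and 160. They scale with $\lambda$ as the neutrino decay bound does, and improve on its strongest version by factors of 8 and 100. Galactic and cosmological electrons strengthen the oscillation limits at very long range, but only to $g\sim10^{-30}$ [5]. Eq. (2) reaches that value at a few thousand AU. Supermassive black hole spins disfavour vector masses between about $6\times10^{-20}$ and $2\times10^{-17}$ eV through superradiance [21]. That argument depends on the spin measurements and on weak self-interactions, and ours is independent of it.

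Unlike the oscillation limits, eq. (2) is not model independent. It does not cover models in which further heavy fields transmit the symmetry breaking to the neutrinos, or cosmologies that violate assumption 2. It also gives nothing when $r$ vanishes, and at least one such exception is real. For $L_e-L_\tau$, the texture $m_{ee}=m_{e\mu}=0$ implies $W_{\mu\tau}=W_{\tau\tau}=0$. Taking $d_e\to0$ at fixed $d_ed_\tau$ then sends $yf$ to zero while all three singlets stay heavy. In these cases the earlier limits remain the best available.

The example in [2] breaks the symmetry with a second Higgs doublet alone. It lies outside assumption 1, but the usual argument against a doublet majoron [22] applies to it. Let $v_0$ and $v'$ be the expectation values of the ordinary and the new doublet, with $v_0^2+v'^2=v^2=(246\ {\rm GeV})^2$. Then $f=v_0v'/v$, and $\phi$ contains an admixture $v'/v$ of the ordinary doublet. Its pseudoscalar coupling to electrons is therefore $m_ef/v_0^2$. Red giants limit this coupling to $1.6\times10^{-13}$ [23], so $f<19$ keV. This contradicts the neutrino decay bound for any long-range force.

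We have used vacuum masses, kinetic equilibrium and Maxwell-Boltzmann reaction rates. In the domain of eq. (2), and with $f>65$ MeV, one has $T_*\le0.28f$, so thermal corrections of order $T_*^2/12f^2$ are small. Kinetic equilibrium is least secure at $x=12.75$. A $\phi$ of momentum $k$ is absorbed at the rate $2M_2\Gamma_bTk^{-2}e^{-M_2^2/4kT}$, which for $k=3T$ is still $5H$ at the smallest width allowed by (12). Quantum statistics changes the rates by factors of order one. A factor of two in the rate moves the 1.8 GeV limit on $M_2$ by less than 10%.

In summary, a long-range $L_e-L_{\mu,\tau}$ force near the present oscillation limits would overproduce radiation if neutrino masses come from the minimal seesaw. Under the stated assumptions its strength must lie one to two orders of magnitude below those limits, and three to four orders below the original atmospheric bounds.
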